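\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nb}[1]{\|#1\|_{\mathrm{b}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\xrightarrow{\,\cS\,}}
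\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Criteria for asymptotically autonomous robustness]{Necessary and sufficient conditions for asymptotically autonomous robustness of random attractors for stochastic Navier--Stokes equations on Poincar\'e domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pullback random attractor, asymptotic autonomy, backward compactness, stochastic Navier--Stokes equations, Stokes system, lower semicontinuity}
\subjclass[2020]{Primary 37L55; Secondary 37B55, 35B41, 35Q30}

\begin{abstract}
Random attractors of the 2D stochastic Navier--Stokes equations on smooth unbounded Poincar\'e domains are known to be backward compact and asymptotically autonomous if the force differs from a steady one by a function which is square integrable near $t=-\infty$. We replace this sufficient condition by exact criteria. The domain may have any boundary, the force is only backward translation bounded in $L^2_{\rm loc}(\R;V^*)$, and the noise is either additive of trace class or linear multiplicative. Let $y$ be the backward bounded solution of the \emph{linear deterministic} Stokes system with the same force. The random attractor is backward compact \emph{if and only if} $y((-\infty,0])$ is precompact. It is asymptotically autonomous \emph{if and only if} $y(\tau)$ tends to the steady Stokes flow; for additive noise, this second ``only if'' assumes either weak convergence of the force or a condition on the range of the noise. We also obtain convergence in $H^1_0$ under the previously used hypotheses and, for two classes of forces, convergence in the \emph{full} Hausdorff metric without any hyperbolicity assumption.
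\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Attractors of the 2D Navier--Stokes equations can be constructed on an unbounded domain when the Poincar\'e inequality supplies dissipation. This was shown by Rosa \cite{Rosa} for steady forces, by Caraballo, {\L}ukaszewicz and Real \cite{CLR} for time-dependent ones, and by Brze\'zniak et al.\ \cite{BL,BCLLLR} and B.~Wang \cite{WangP} in the presence of noise. The model case is the channel $\R\times(-L,L)$. We ask nothing more of the domain.

\begin{hypothesis}\label{HO}
$\cO\subset\R^2$ is a nonempty open set, and for some $\lambda>0$ one has $\lambda\int_\cO|\psi|^2\dd x\le\int_\cO|\nabla\psi|^2\dd x$ whenever $\psi\in H^1_0(\cO)$.
\end{hypothesis}

On $\cO$ we consider, with viscosity $\nu>0$,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\mathrm{d}u+\big(-\nu\Delta u+(u\cdot\nabla)u+\nabla p\big)\dd t=f(t)\dd t+S(u)\circ\mathrm{d}W,\qquad t>\tau,\\
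&\nabla\cdot u=0,\qquad u|_{\partial\cO}=0,\qquad u(\tau)=u_0 .
\end{aligned}\right.
\end{equation}
Let $V\subset H\subset V^*$ be the usual solenoidal spaces, with norms $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$, and let $A$ be the Stokes operator. Two kinds of noise are treated.
\begin{itemize}
\item \emph{Additive noise:} $S(u)\circ\mathrm{d}W=\mathrm{d}W$, where $W$ is a two-sided Wiener process in $H$ with any trace class covariance $Q\ge0$. This includes $W=hW_1$ with $h\in H$ and $W_1$ a scalar Wiener process.
\item \emph{Multiplicative noise:} $S(u)=\sigma u$ with $\sigma\ne0$, $W$ is a two-sided scalar Wiener process, and the integral is that of Stratonovich.
\end{itemize}
Let $\cA(\tau,\omega)$ be the pullback random attractor of \eqref{NS}, and $\cA_\infty(\omega)$ the random attractor for a steady force $f_\infty$. One calls $\cA$ \emph{backward compact} if the sets $\bigcup_{s\le\tau}\cA(s,\omega)$ are precompact. One calls it \emph{asymptotically autonomous} if the Hausdorff semi-distance $\dist_H(\cA(\tau,\omega),\cA_\infty(\omega))$ tends to zero as $\tau\to-\infty$. Our problem is to determine the forces for which these properties hold.

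\subsection{Literature survey}
We use the framework of random attractors of Crauel and Flandoli \cite{CF}, in the non-autonomous form given by B.~Wang \cite{WangS}. Abstract conditions for asymptotic autonomy were obtained by Cui \cite{Cui} for deterministic processes, and by Li and R.~Wang \cite{LW} and Caraballo et al.\ \cite{CGTW} for random ones. Kinra, R.~Wang and Mohan \cite{KWM} treated \eqref{NS} on bounded smooth domains, both in $H$ and in $V$.

The closest work is that of R.~Wang, Kinra and Mohan \cite{WKM}. They proved backward compactness and asymptotic autonomy in $H$ on unbounded Poincar\'e domains uniformly of class $C^3$, provided that
\begin{equation}\label{old}
\lim_{\tau\to-\infty}\int_{-\infty}^\tau\|f(t)-f_\infty\|^2_{L^2(\cO)}\dd t=0 .
\end{equation}
Their noise is $u\circ\mathrm{d}W_1$, or $h\dd W_1$ with $h\in D(A)$ and $|\int_\cO(u\cdot\nabla)h\cdot u\dd x|\le\aleph\|u\|_{L^2}^2$ for all $u$. Condition \eqref{old} is still the assumption in later work on the globally modified equations \cite{My} and on measure attractors \cite{Zhang}.

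For deterministic flows in bounded domains, wide classes of forces are known to be sufficient for a strongly compact uniform attractor; see Lu, Wu and Zhong \cite{LWZ}, Zelik \cite{Zelik} and Xiong et al.\ \cite{XKSZ}. Lower semicontinuity of attractors is usually derived from a hyperbolic structure of the limit, as in \cite{CCLO}, or from closeness of the solution operators uniformly over all time lengths, as in \cite{Cui}.

\subsection{Motivation, conditions and main results}
Condition \eqref{old} excludes forces which converge slowly, and forces which converge only on average. It also gives no information on when the conclusions fail. Our standing assumption contains no convergence at all. Write $f^\tau=f(\cdot+\tau)$ and
\[
\nb{g}^2=\sup_{t\le0}\int_{t-1}^t\|g(s)\|_*^2\dd s .
\]

\begin{hypothesis}\label{Hf}
$f\in L^2_{\rm loc}(\R;V^*)$, $\nb{f}<\infty$, and $f_\infty\in V^*$.
\end{hypothesis}

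The Stokes flows driven by $f$ and $f_\infty$ are
\[
y(t)=\int_{-\infty}^te^{-\nu(t-s)A}f(s)\dd s,\qquad y_\infty=(\nu A)^{-1}f_\infty .
\]
We consider three conditions, which involve neither the nonlinearity nor the noise.
\begin{itemize}
\item[(C)] The set $\{y(t):t\le0\}$ is precompact in $H$.
\item[(S)] $y(\tau)\to y_\infty$ strongly in $H$ as $\tau\to-\infty$.
\item[(W)] $f^\tau\to f_\infty$ weakly in $L^2(-1,0;V^*)$ as $\tau\to-\infty$.
\end{itemize}
By Lemma \ref{Lcond}, (S) is equivalent to (C) and (W) together. The next hypothesis is used for one implication only, and only for additive noise.

\begin{hypothesis}\label{HQ}
There is $k\in Q(H)$ with $\|f_\infty+k\|_*<\frac14\nu^2\sqrt\lambda$.
\end{hypothesis}

It holds for every $f_\infty$ if $Q$ is injective, and for every $Q$ if $f_\infty$ is small.

\begin{remark}
(i) Condition (S) holds if $\int_{\tau-1}^\tau\|f-f_\infty\|_*^2\dd t\to0$, however slowly; see \eqref{yb}. In particular \eqref{old} implies (S).

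(ii) If $\sup_{t\le0}\int_{t-1}^t|f-f_\infty|^2\dd s<\infty$, then by Lemma \ref{Lcond} condition (S) is equivalent to
\begin{equation}\label{avg}
\lim_{\tau\to-\infty}\Big\|\frac1L\int_{\tau-L}^\tau f(t)\dd t-f_\infty\Big\|_*=0\qquad\text{for each }L>0 .
\end{equation}
An example is $f=f_\infty+\sin(t^2)\phi$ with $\phi\in H$.

(iii) In a channel let $f(t)=f_\infty+\phi(x_1-t,x_2)$ with $0\neq\phi\in H$. Then $y(t)-y_\infty$ is a fixed nonzero profile translated by $t$. So (W) holds, while (C) and (S) fail.
\end{remark}

Let $\cK(g,\omega)$ denote the set of solutions on $(-\infty,0]$, with force $g$ and noise path $\omega$, whose $H$-norm grows subexponentially as $t\to-\infty$.

\begin{theorem}[Additive noise case]\label{TA}
Assume Hypotheses \ref{HO} and \ref{Hf}. Then \eqref{NS} with additive noise has a unique pullback random attractor $\cA$, and
\begin{equation}\label{btemp}
\lim_{t\to+\infty}e^{-\gamma t}\sup_{s\le\tau}\|\cA(s-t,\theta_{-t}\omega)\|_H=0\qquad(\gamma>0,\ \tau\in\R,\ \omega\in\Omega).
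\end{equation}
\begin{enumerate}
\item If {\rm(C)} holds, then $\bigcup_{s\le\tau}\cA(s,\omega)$ is precompact in $H$ for all $\tau$ and $\omega$. Conversely, if this set is almost surely precompact for one $\tau$, then {\rm(C)} holds.
\item We have $\mathrm{(S)}\Leftrightarrow\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(C)}$, where, as $\tau\to-\infty$,
\begin{itemize}
\item[(a)] $\dist_{C([-T,0];H)}(\cK(f^\tau,\omega),\cK(f_\infty,\omega))\to0$ for all $T>0$ and $\omega\in\Omega$;
\item[(b)] $\dist_H(\cA(\tau,\omega),\cA_\infty(\omega))\to0$ for all $\omega\in\Omega$;
\item[(c)] $\dist_H(\cA(\tau,\cdot),\cA_\infty(\cdot))\to0$ in probability.
\end{itemize}
\item If either {\rm(W)} or Hypothesis \ref{HQ} holds, then {\rm(S)}, {\rm(a)}, {\rm(b)}, {\rm(c)} are equivalent.
\end{enumerate}
\end{theorem}

\begin{theorem}[Multiplicative noise case]\label{TM}
Assume Hypotheses \ref{HO} and \ref{Hf}. For multiplicative noise, the existence statement, \eqref{btemp} and part {\rm(1)} of Theorem \ref{TA} remain true, and {\rm(S)}, {\rm(a)}, {\rm(b)}, {\rm(c)} are equivalent with no further assumption.
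\end{theorem}

Statement (b) allows $\cA(\tau,\omega)$ to approach only a part of $\cA_\infty(\omega)$. The next result excludes this for two classes of forces. Let $d_{\rm Haus}$ be the symmetric Hausdorff distance in $H$.

\begin{theorem}[Two-sided convergence]\label{TH}
Assume Hypotheses \ref{HO} and \ref{Hf}.
\begin{enumerate}
\item Let the noise be additive, or multiplicative with $\sigma^2<\nu\lambda$. There is $\beta_0\in[0,\infty)$, depending only on $\cO,\lambda,\nu,\|f_\infty\|_*$ and the noise, with the following property. If $\beta>\beta_0$ and $\int_{\tau-1}^\tau\|f-f_\infty\|_*^2\dd t=O(e^{2\beta\tau})$ as $\tau\to-\infty$, then almost surely
\[
d_{\rm Haus}(\cA(\tau,\omega),\cA_\infty(\omega))=O(e^{\beta\tau}).
\]
\item Let the noise be additive, and let $f-f_\infty=Q^{1/2}\psi$ on $(-\infty,0)$ with $\psi\in L^2(-\infty,0;H)$. Then $d_{\rm Haus}(\cA(\tau,\cdot),\cA_\infty(\cdot))\to0$ in probability as $\tau\to-\infty$.
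\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence in $V$]\label{TV}
Assume Hypotheses \ref{HO} and \ref{Hf}, with $\cO$ a domain uniformly of class $C^3$. Let $f_\infty\in H$, $f\in L^2_{\rm loc}(\R;H)$ and $\sup_{t\le0}\int_{t-1}^t|f|^2\dd s<\infty$. Let the noise be multiplicative, or additive with $W$ a Wiener process in $V$. If $y(\tau)\to y_\infty$ in $V$, then almost surely all the sets $\bigcup_{s\le\tau}\cA(s,\omega)$ are precompact in $V$, and $\dist_V(\cA(\tau,\omega),\cA_\infty(\omega))\to0$ as $\tau\to-\infty$.
\end{theorem}

\begin{remark}
(i) Theorems \ref{TA} and \ref{TM} contain the two main theorems of \cite{WKM}. The assumptions of \cite{WKM} also imply those of Theorem \ref{TV}: apply \eqref{yb} to $A^{1/2}(f^\tau-f_\infty)$.

(ii) The rate in Theorem \ref{TH}(1) cannot be improved in general. Take $Q=0$, $f_\infty=0$, and the force for which $e^{\beta t}\phi$ is a solution, where $0\ne\phi\in V$. Then $\cA_\infty=\{0\}$ and $e^{\beta\tau}\phi\in\cA(\tau)$.

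(iii) We do not know whether (c) implies (S) for every additive noise. For $Q=0$ and $f=0$, this asks whether $0$ can lie on the global attractor of a nonzero steady force. That is a question of Constantin, studied in the periodic case in \cite{FJYZ}.
\end{remark}

\subsection{Novelties, difficulties and methods}
The proof in \cite{WKM} rests on tail and flattening estimates and needs bounds on the pressure. Its authors remark that they were unable to use Ball's energy method \cite{Ball} over an infinite time interval. We use a variant of that method, and the pressure never appears. We translate the force, keep the noise path fixed, and estimate the difference between a sequence of solutions and its weak limit. From this difference we subtract a Stokes flow, a device familiar from averaging and from the theory of non-translation-compact forces \cite{CPV,Zelik,XKSZ}. The condition on $h$ is removed by the damped Ornstein--Uhlenbeck process of \cite{CF,BL}.

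The main new part is necessity, where there are two difficulties. First, the energy of the force may concentrate in time, while compactness of the attractor is given only for each $\omega$ separately. We cut time at deterministic points which divide this energy equally, and use stationarity to find one path which is good at all of them. Second, an inclusion between attractors does not obviously identify the forces. We use events of positive probability on which $\cA_\infty$ is almost a point. Such events are also a tool in synchronization by noise \cite{FGS}.

Theorem \ref{TH}(1) follows the classical asymptotic phase argument (compare \cite{BH}); the work lies in bounding the mean dissipation uniformly over the attractor. For Theorem \ref{TH}(2) we observe that $\cA(\tau,\cdot)$ is a Cameron--Martin translate of $\cA_\infty$.

\subsection{Outline}
Section \ref{S2} gives one pathwise formulation for both noises and studies the Stokes system. Section \ref{S3} contains the arguments common to both noises, including the proof of Theorem \ref{TV}. Sections \ref{S4} and \ref{S5} complete the additive and the multiplicative case.

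\section{Mathematical formulation and preparations}\label{S2}

Hypotheses \ref{HO} and \ref{Hf} are assumed from now on, and $\mu=\nu\lambda$.

\subsection{Function spaces and operators}
Let $\cV$ be the set of divergence-free fields in $C_0^\infty(\cO;\R^2)$, and let $H$, $V$ be its closures in $L^2$, $H^1$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\cO)$, $|\cdot|_4$ for the norm of $L^4(\cO)$, and $\|u\|=|\nabla u|$. For a compact interval $I$ put $\cE(I)=C(I;H)\cap L^2(I;V)$. Recall from \cite[Chapter III]{Temam} that the Hilbert space $\{v\in L^2(I;V):v'\in L^2(I;V^*)\}$ embeds continuously in $\cE(I)$, and that $\ddt|v|^2=2\langle v',v\rangle$ in it.

\subsubsection{Linear operator}
Define $A:V\to V^*$ by $\langle Au,w\rangle=(\nabla u,\nabla w)$. Its part in $H$ is self-adjoint, $A\ge\lambda$, and $D(A^{1/2})=V$. For $F\in L^2(a,0;V^*)$, the solution of $\eta'+\nu A\eta=F$, $\eta(a)=0$, is $\cS_aF(t)=\int_a^te^{-\nu(t-s)A}F(s)\dd s$. It satisfies
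\begin{equation}\label{St}
|\cS_aF(t)|^2+\nu\int_a^t\|\cS_aF\|^2\dd s\le\frac1\nu\int_a^t\|F\|_*^2\dd s .
\end{equation}
We set $[F]_a=\max_{a\le t\le0}|\cS_aF(t)|$.

\subsubsection{Bilinear operator}
Put $\langle B(u,v),w\rangle=b(u,v,w)=\int_\cO(u\cdot\nabla)v\cdot w\dd x$ and $B(u)=B(u,u)$. For $u,v,w\in V$,
\begin{equation}\label{b}
b(u,v,w)=-b(u,w,v),\qquad |b(u,v,w)|\le\|v\|\,|u\otimes w|,\qquad |u|_4^2\le|u|\,\|u\| .
\end{equation}
The last bound is Ladyzhenskaya's inequality for the extension by zero, so it holds on every open set. In particular $\|B(u,v)\|_*\le|u|_4|v|_4$ and $L^\infty(I;H)\cap L^2(I;V)\subset L^4(I\times\cO)$.

\begin{lemma}\label{Lloc}
Let $w_n$ be bounded in $L^\infty(I;H)\cap L^2(I;V)$, with $w_n(t)\wto0$ in $H$ for every $t\in I$. Let $U$ belong to the same space. Then $w_n\otimes U\to0$ in $L^2(I\times\cO)$, and $B(U+w_n)\wto B(U)$ in $L^2(I;V^*)$.
\end{lemma}

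\begin{proof}
Extend $w_n$ by zero, and let $\chi_\delta$ be a spatial mollifier supported in $\{|x|\le\delta\}$. For fixed $\delta$, the functions $\chi_\delta*w_n$ are uniformly bounded and tend to zero pointwise. Also $|w_n-\chi_\delta*w_n|\le\delta\|w_n\|$. Hence $w_n\to0$ in $L^2$ on bounded subsets of $I\times\cO$. This gives the first claim if $U$ is replaced by a bounded function with bounded support. Such functions are dense in $L^4(I\times\cO)$, where $w_n$ is bounded, so the first claim follows. The sequence $B(U+w_n)$ is bounded in $L^2(I;V^*)$. For $\phi\in\cV$, local convergence gives $b(U+w_n,\phi,U+w_n)\to b(U,\phi,U)$ in $L^1(I)$. This proves the second claim.
\end{proof}

\subsection{Abstract formulation and Ornstein--Uhlenbeck process}
We realize $W$ on the space of continuous paths with $\omega(0)=0$, with the topology of locally uniform convergence and the law $\PP$. The shifts $\theta_t\omega=\omega(\cdot+t)-\omega(t)$ preserve $\PP$, and each $\theta_t$ with $t\ne0$ is ergodic. We keep only paths with $|\omega(t)|=o(|t|)$ as $|t|\to\infty$.

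In the additive case let $A_\alpha=\nu A+\alpha$ with $\alpha>0$, and put
\[
\zeta(t)=\int_{-\infty}^tA_\alpha e^{-(t-s)A_\alpha}\big(\omega(t)-\omega(s)\big)\dd s .
\]
This integral converges in $D(A)^*$, is continuous in $t$ there, and depends only on the past of $\theta_t\omega$. It is a version of the stationary Gaussian process $\int_{-\infty}^te^{-(t-s)A_\alpha}\dd W(s)$, and
\[
\zeta(t)-\zeta(s)+A_\alpha\int_s^t\zeta\dd r=\omega(t)-\omega(s).
\]
Almost all its paths lie in $C(\R;H)\cap L^2_{\rm loc}(\R;V)$; see \cite{DZ}. By dominated convergence, $\EE\|\zeta(0)\|^2=\frac12\operatorname{Tr}(AA_\alpha^{-1}Q)\to0$ as $\alpha\to\infty$. Put
\[
\ell=\frac2\nu\|\zeta\|^2,\qquad q=\frac4\nu\big(\alpha\|\zeta\|_*+|\zeta|\,\|\zeta\|\big)^2,
\]
and fix $\alpha$ so large that
\begin{equation}\label{alpha}
\bar\ell:=\EE\,\ell(0)\le\mu/8,\qquad \nu^2\alpha\ge16\pi\|Q\|_{\mathcal L(H)} .
\end{equation}
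By the theorems of Fernique, Borel--Cantelli and Birkhoff, there is a $\theta$-invariant Borel set $\Omega$ of full measure on which $\zeta$ has the above regularity and
\begin{equation}\label{erg}
|\zeta(-T)|=o(T),\qquad\int_{-T}^0\ell\dd t=\bar\ell\,T+o(T)\qquad(T\to+\infty).
\end{equation}
In this case we set $\rho\equiv1$. In the multiplicative case we set $\rho(t)=e^{\sigma\omega(t)}$ and $\zeta=\ell=q=0$, and $\Omega$ consists of all paths of sublinear growth.

\begin{definition}
A \emph{solution on $I$ with force $g\in L^2(I;V^*)$ and path $\omega$} is a function $u\in\cE(I)$ such that $U=\rho^{-1}u$ and $v=U-\zeta$ satisfy
\begin{equation}\label{P}
v'+\nu Av+\rho B(U)=\rho^{-1}g+\alpha\zeta\qquad\text{in }L^2(I;V^*).
\end{equation}
\end{definition}

The letters $u,U,v$, with any index or accent, are always related in this way. For multiplicative noise, \eqref{P} is the usual conjugation of the Stratonovich equation \cite{WangP}. For additive noise it is equivalent to
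\begin{equation}\label{int}
u(t)-u(s)+\int_s^t\big(\nu Au+B(u)-g\big)\dd r=\omega(t)-\omega(s).
\end{equation}
In both cases, substitution shows that $u(\cdot+s)$ is a solution with force $g^s$ and path $\theta_s\omega$.

\subsubsection{Classes of random sets}
A function $\varphi\ge0$ on $(-\infty,0]$ is \emph{subexponential} if $e^{\gamma t}\varphi(t)\to0$ as $t\to-\infty$ for all $\gamma>0$. The functions $\rho^{\pm1}$ and $|\zeta|$ are of this kind. Write $\|D\|_H=\sup_{x\in D}|x|$. Let $\mathfrak B$ be the class of families $D(\tau,\omega)\subset H$ for which $t\mapsto\|D(\tau+t,\theta_t\omega)\|_H$ is subexponential for all $\tau,\omega$. A \emph{pullback random attractor} is an invariant family in $\mathfrak B$ of nonempty compact sets, measurable in $\omega$, which pullback attracts every member of $\mathfrak B$ \cite{WangS}. Measurability means that $\omega\mapsto\dist_H(x,\cA(\tau,\omega))$ is measurable for each $x$. For compact sets this is the same as Borel measurability with respect to $d_{\rm Haus}$ \cite[Chapter III]{CV}.

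\subsection{The Stokes system}
If $\nb g<\infty$, put $y_g(t)=\int_{-\infty}^te^{-\nu(t-s)A}g(s)\dd s$. Splitting into unit intervals, and using \eqref{St} and $A\ge\lambda$, we get for $a\le t\le0$
\begin{equation}\label{yb}
|y_g(t)|\le C\nb g,\qquad y_g(t)=e^{-\nu(t-a)A}y_g(a)+\cS_ag(t),\qquad|y_g(0)|\le Ce^{\mu a}\nb g+[g]_a .
\end{equation}
Note that $y_{f^\tau}=y(\cdot+\tau)$ and $y_{f_\infty}=y_\infty$.

\begin{lemma}\label{Lmult}
Let $F_n$ be bounded in $L^2(a,0;V^*)$ with $[F_n]_a\to0$. Then $F_n\wto0$ in that space, $\cS_aF_n\to0$ in $L^4((a,0)\times\cO)$, and $[\varphi F_n]_a\to0$ for each $\varphi\in C([a,0])$.
\end{lemma}

\begin{proof}
A weak limit point $F$ satisfies $\cS_aF=0$, so $F=0$. The second claim follows from \eqref{St} and \eqref{b}. For $a\le c\le t$ we have $\cS_a(1_{[c,0]}F)(t)=\cS_aF(t)-e^{-\nu(t-c)A}\cS_aF(c)$. This proves the third claim for step functions. The general case follows by uniform approximation, since $[\varphi F]_a\le\nu^{-1/2}\sup|\varphi|\,\|F\|_{L^2(a,0;V^*)}$.
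\end{proof}

Suppose that $\sup_n\nb{g_n}\le M<\infty$. We write $g_n\wto g$ for weak convergence in every $L^2(a,0;V^*)$, and $g_n\sto g$ if $[g_n-g]_a\to0$ for every $a<0$. The second convergence implies the first. Some subsequence always converges in the first sense, and then $\nb g\le M$.

\begin{lemma}\label{Lcond}
\begin{enumerate}
\item If {\rm(C)} holds, every sequence $\tau_n$ which is bounded above has a subsequence with $f^{\tau_n}\sto g$ for some $g$. If every sequence $\tau_n\to-\infty$ has such a subsequence, then {\rm(C)} holds.
\item {\rm(S)} holds if and only if $f^{\tau_n}\sto f_\infty$ whenever $\tau_n\to-\infty$, and if and only if both {\rm(C)} and {\rm(W)} hold.
\item If $\sup_{t\le0}\int_{t-1}^t|f-f_\infty|^2\dd s<\infty$, then {\rm(S)} is equivalent to \eqref{avg}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tau_n\le\tau$. By (C) and continuity, $y((-\infty,\tau])$ lies in a compact subset of $H$. On this subset the metrics of $H$ and $V^*$ are uniformly equivalent. The energy inequality bounds $y'=f-\nu Ay$ in $L^2(t-1,t;V^*)$ uniformly in $t\le\tau$. So $y$ is uniformly continuous on $(-\infty,\tau]$ with values in $V^*$, and hence in $H$. By the Arzel\`a--Ascoli theorem, along a subsequence $y(\cdot+\tau_n)$ converges locally uniformly in $H$, and $f^{\tau_n}\wto g$. By \eqref{yb}, $\cS_af^{\tau_n}$ converges uniformly, and the weak convergence identifies its limit as $\cS_ag$.

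Conversely, if $f^{\tau_n}\sto g$, the last bound in \eqref{yb} applied to $f^{\tau_n}-g$ gives $y(\tau_n)\to y_g(0)$. Since $y$ is continuous, (C) follows.

(2) The first equivalence follows from \eqref{yb} applied to $f^{\tau_n}-f_\infty$. The second then follows from (1), because (W) says that $f_\infty$ is the only possible weak limit of $f^{\tau_n}$.

(3) Put $F=f-f_\infty$, $\xi=y-y_\infty$ and $x_\tau=\int_{\tau-L}^\tau F\dd t$. Under (S),
\[
A^{-1}x_\tau=A^{-1}\big(\xi(\tau)-\xi(\tau-L)\big)+\nu\int_{\tau-L}^\tau\xi\dd t\to0\quad\text{in }H .
\]
Since $x_\tau$ is bounded in $H$, we get $\|x_\tau\|_*^2=(x_\tau,A^{-1}x_\tau)\to0$. Conversely, write $\xi(\tau)=\int_0^\infty e^{-\nu sA}F(\tau-s)\dd s$. The parts $s<\delta$ and $s>T$ are $O(\sqrt\delta)$ and $O(e^{-\mu T})$ in $H$, uniformly in $\tau\le0$. On $[\delta,T]$, the map $s\mapsto e^{-\nu sA}\in\mathcal L(V^*,H)$ is norm continuous, hence a uniform limit of step functions. For a step function the integral tends to zero by \eqref{avg}.
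\end{proof}

\section{Backward compactness and backward convergence: both noises}\label{S3}

\subsection{Energy inequalities and measurability of the system}

\begin{lemma}\label{Len}
Let $u,\tilde u$ be solutions with the same path and with forces $g,\tilde g$. Put $w=\rho^{-1}(\tilde u-u)$. Then
\begin{align}
\ddt|v|^2+\nu\|v\|^2&\le\ell|v|^2+\frac4\nu\rho^{-2}\|g\|_*^2+q,\label{E}\\
\ddt|w|^2+\nu\|w\|^2&\le\frac2\nu\|u\|^2|w|^2+\frac2\nu\rho^{-2}\|\tilde g-g\|_*^2 .\label{D}
\end{align}
\end{lemma}

\begin{proof}
Test \eqref{P} with $v$. Since $\rho\zeta=\zeta$, the nonlinear term equals $b(v,\zeta,v)+b(\zeta,\zeta,v)$. By \eqref{b},
\[
\frac12\ddt|v|^2+\nu\|v\|^2\le\|\zeta\|\,|v|\,\|v\|+\big(\rho^{-1}\|g\|_*+\alpha\|\zeta\|_*+|\zeta|\,\|\zeta\|\big)\|v\| .
\]
Applying $c\|v\|\le\frac\nu4\|v\|^2+\frac1\nu c^2$ to both terms gives \eqref{E}. The difference satisfies
\begin{equation}\label{w}
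w'+\nu Aw+\rho\big(B(U+w)-B(U)\big)=\rho^{-1}(\tilde g-g).
\end{equation}
Testing with $w$ and using $\rho|b(w,U,w)|\le\|u\|\,|w|\,\|w\|$ gives \eqref{D} in the same way.
\end{proof}

\begin{lemma}\label{Lwp}
For each $\omega\in\Omega$, $g\in L^2(I;V^*)$ and initial value in $H$ there is a unique solution on $I$. It is continuous in the initial value and measurable in $\omega$.
\end{lemma}

\begin{proof}
This is the usual Galerkin argument \cite{Temam,BL}. Take an orthonormal basis $(\phi_j)\subset\cV$ of $H$ whose span is dense in $V$. The approximations $v_m$ satisfy \eqref{E}, so they are bounded in $\cE(I)$, and the functions $(v_m,\phi_j)$ are equicontinuous for each $j$. Hence a subsequence converges weakly in $L^2(I;V)$, and weakly in $H$ at every time. By Lemma \ref{Lloc} the limit solves \eqref{P}. Uniqueness and continuity follow from \eqref{D}. By uniqueness, the whole sequence $v_m(t)$ converges weakly. Its terms are measurable in $\omega$, hence so is the limit.
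\end{proof}

Let $\Phi(t,\tau,\omega)x$ be the value at time $t$ of the solution with force $f^\tau$, path $\omega$ and $u(0)=x$. This is the non-autonomous random dynamical system generated by \eqref{NS}.

\subsection{Uniform absorption}
Fix $M\ge0$. For $t\le0$ define
\[
\Gamma(t)=\frac{4M^2}\nu\max_{[t-1,t]}\rho^{-2}+\int_{t-1}^tq\dd s,\qquad
R(t,\omega)=\sum_{j\ge0}\exp\Big(-\mu j+\int_{t-j-1}^t\ell\dd s\Big)\Gamma(t-j).
\]
Let $u_n$ be solutions on $[-T_n,0]$ with the same path $\omega$ and with forces $g_n$, $\nb{g_n}\le M$. We call $(u_n)$ \emph{admissible} if $T_n\to\infty$ and $|u_n(-T_n)|\le e^{\mu T_n/8}$ for large $n$. Any sequence $u_n\in\cK(g_n,\omega)$ is admissible for a suitable choice of $T_n$.

\begin{lemma}\label{Labs}
The function $R(\cdot,\omega)$ is finite and subexponential. Every admissible sequence satisfies $\limsup_n|v_n(t)|^2\le R(t,\omega)$ for each $t\le0$. In particular, $|v(t)|^2\le R(t,\omega)$ whenever $u\in\cK(g,\omega)$ and $\nb g\le M$.
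\end{lemma}

\begin{proof}
Let $0<\varepsilon<\mu/4$. By \eqref{erg} and $q\le C(1+|\zeta|^2)\ell$, we have for $s\le t\le0$
\[
\int_s^t\ell\dd r\le\bar\ell(t-s)+\varepsilon|s|+C_\varepsilon,\qquad\Gamma(s)\le C_\varepsilon e^{\varepsilon|s|},
\]
with constants depending on $\omega$. Since $\bar\ell\le\mu/8$, summation gives $R(t,\omega)\le C_\varepsilon'e^{2\varepsilon|t|}$. By \eqref{E} and the inequalities of Poincar\'e and Gronwall,
\[
|v_n(t)|^2\le|v_n(-T_n)|^2\exp\Big(-\int_{-T_n}^t(\mu-\ell)\dd s\Big)+R(t,\omega).
\]
For fixed $t$, the first term is at most $\exp(\frac14\mu T_n-\frac78\mu T_n+o(T_n))$.
\end{proof}

\subsection{Backward convergence of solutions}

\begin{proposition}\label{Pconv}
Let $(u_n)$ be admissible and $g_n\wto g$. There are a subsequence and $u\in\cK(g,\omega)$ with the following properties.
\begin{enumerate}
\item $u_n$ is bounded in each $\cE([a,0])$, and $u_n(t_n)-u(t_n)\wto0$ in $H$ for every bounded sequence $t_n\le0$.
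\item If $g_n\sto g$, then $u_n\to u$ in $C([a,0];H)$ for every $a<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{Labs} and \eqref{E}, $v_n$ is bounded in $\cE([a,0])$. By \eqref{P}, $v_n'$ is bounded in $L^2(a,0;V^*)$. Choose a diagonal subsequence with $v_n\wto v$ in $L^2(a,0;V)$ and $v_n'\wto v'$ in $L^2(a,0;V^*)$ for all $a$. Then $w_n=v_n-v$ tends weakly to zero in $H$ at every time. The $w_n$ are bounded in $H$ and equicontinuous in $V^*$ on $[a,0]$, so also $w_n(t_n)\wto0$. By Lemma \ref{Lloc}, $v$ solves \eqref{P}. Since $|v(t)|^2\le R(t,\omega)$, we have $u=\rho(v+\zeta)\in\cK(g,\omega)$.

(2) Fix $c<a$. On $[c,0]$ put $\eta_n=\cS_c(\rho^{-1}(g_n-g))$ and $r_n=w_n-\eta_n$. By Lemma \ref{Lmult}, $\eta_n\to0$ in $C([c,0];H)$ and in $L^4((c,0)\times\cO)$. By \eqref{w},
\[
r_n'+\nu Ar_n+\rho\big(B(U+w_n)-B(U)\big)=0,\qquad r_n(c)=w_n(c).
\]
Test with $r_n$. Since $b(w_n,r_n,w_n)=b(w_n,r_n,\eta_n)$, we obtain
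\[
\frac12\ddt|r_n|^2+\nu\|r_n\|^2=\rho\big[b(U,r_n,w_n)+b(w_n,r_n,U)+b(w_n,r_n,\eta_n)\big].
\]
Therefore
\[
\ddt|r_n|^2+\mu|r_n|^2\le\frac{\rho^2}\nu\big(2|w_n\otimes U|+|w_n|_4|\eta_n|_4\big)^2 .
\]
The right side tends to zero in $L^1(c,0)$, by Lemma \ref{Lloc} and the convergence of $\eta_n$. Hence
\[
\limsup_n\max_{[a,0]}|w_n|^2\le4e^{-\mu(a-c)}R(c,\omega).
\]
Now let $c\to-\infty$.
\end{proof}

The assumption in part (2) is also necessary.

\begin{lemma}\label{Lrev}
Let $u_n,\tilde u_n$ be solutions with the same path, bounded in $\cE([a,0])$, whose forces $g_n,\tilde g_n$ are bounded in $L^2(a,0;V^*)$. If $\tilde u_n-u_n\to0$ in $C([a,0];H)$, then $[\tilde g_n-g_n]_a\to0$.
\end{lemma}

\begin{proof}
By \eqref{b}, $w_n=\tilde U_n-U_n\to0$ in $L^4((a,0)\times\cO)$. Thus $G_n=B(\tilde U_n)-B(U_n)\to0$ in $L^2(a,0;V^*)$. Equation \eqref{w} reads
\begin{equation}\label{Duh}
w_n(t)=e^{-\nu(t-a)A}w_n(a)+\cS_a\big(\rho^{-1}(\tilde g_n-g_n)\big)(t)-\cS_a(\rho G_n)(t).
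\end{equation}
So $[\rho^{-1}(\tilde g_n-g_n)]_a\to0$. Apply Lemma \ref{Lmult} with $\varphi=\rho$.
\end{proof}

\begin{proposition}\label{Patt}
The family $\cA(\tau,\omega)=\{u(0):u\in\cK(f^\tau,\omega)\}$ is the unique pullback random attractor of $\Phi$. It satisfies \eqref{btemp} and
\begin{equation}\label{sec}
\cA(\tau+t,\theta_t\omega)=\{u(t):u\in\cK(f^\tau,\omega)\},\qquad t\le0 .
\end{equation}
For the constant force $f_\infty$ this gives $\cA_\infty(\omega)$.
\end{proposition}

\begin{proof}
Translation and Lemma \ref{Lwp} give \eqref{sec}, and hence invariance. Lemma \ref{Labs} with $M=\nb{f^\tau}$ applies to all $f^s$ with $s\le\tau$. This gives \eqref{btemp}, and so $\cA\in\mathfrak B$. Let $\mathbb B_T\subset H$ be the closed ball of radius $e^{\mu T/8}$ about $0$, and put $D_T=\Phi(T,\tau-T,\theta_{-T}\omega)\mathbb B_T$. Proposition \ref{Pconv}(2) with $g_n=f^\tau$ shows that $\cA(\tau,\omega)$ is nonempty and compact, and that $\dist_H(D_T,\cA(\tau,\omega))\to0$. Thus $\cA$ attracts $\mathfrak B$. By invariance, $\cA(\tau,\omega)\subset D_T$ for large $T$. Hence $\dist_H(x,\cA(\tau,\omega))=\lim_n\dist_H(x,D_n)$. Each term is measurable, because $\mathbb B_n$ may be replaced by a countable dense subset. Finally, two attractors attract each other and so coincide.
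\end{proof}

\subsection{Necessity of the compactness condition}

\begin{proposition}\label{Pnec}
Suppose that every sequence $s_n\to-\infty$ has a subsequence for which $\bigcup_n\cA(s_n,\omega)$ is almost surely precompact. Then {\rm(C)} holds.
\end{proposition}

\begin{proof}
Let $0\ge\tau_n\to-\infty$ and $g_n=f^{\tau_n}$. We may assume that $g_n\wto g$. By Lemma \ref{Lcond}(1), it suffices to show that $g_n\sto g$ along a subsequence.

\smallskip\noindent\textbf{Step I:} \emph{Deterministic partitions.}
For positive integers $m,N,n$, divide $[-m,0]$ into $N$ intervals on which $\|g_n-g\|_*^2$ has equal integrals. Each integral is at most $4m\nb f^2/N$. The endpoints are indexed by the triples $(m,N,i)$ with $0\le i\le N$. Enumerate these triples by $j=1,2,\dots$, and call the corresponding endpoint $t_n^j$. For each $j$ the sequence $(t_n^j)_n$ is bounded, so $s_n^j=\tau_n+t_n^j\to-\infty$. After a diagonal extraction, $\bigcup_n\cA(s_n^j,\omega)$ is almost surely precompact for every $j$.

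\smallskip\noindent\textbf{Step II:} \emph{Choice of one path.}
Let $P_i$ be the projection onto the first $i$ vectors of an orthonormal basis of $H$, with $P_0=0$. For fixed $j$, the random variables
\[
\sup_n\ \sup_{x\in\cA(s_n^j,\omega)}|x-P_ix|
\]
are almost surely finite and decrease to zero as $i\to\infty$. By Egorov's theorem, outside an event of probability at most $2^{-j-1}$ they are bounded by finite constants $c_i^j$ with $\lim_ic_i^j=0$. The set $\mathcal C_j=\{x:|x-P_ix|\le c_i^j\text{ for all }i\ge0\}$ is compact. The times $t_n^j$ are deterministic and $\theta$ preserves $\PP$. So each event
\[
\Omega_n=\big\{\omega:\cA(s_n^j,\theta_{t_n^j}\omega)\subset\mathcal C_j\text{ for all }j\big\}
\]
has probability at least $\frac12$. Hence some $\omega$ lies in infinitely many $\Omega_n$. Fix it, and keep only these $n$.

\smallskip\noindent\textbf{Step III:} \emph{Uniform convergence.}
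Choose $u_n\in\cK(g_n,\omega)$. Take a subsequence and $u$ as in Proposition \ref{Pconv}(1). By \eqref{sec}, $u_n(t_n^j)\in\mathcal C_j$, and $u$ is continuous. So for each $j$ the weakly null sequence $u_n(t_n^j)-u(t_n^j)$ is precompact, and it tends to zero in norm. Apply \eqref{D} and Gronwall's inequality on each of the $N$ intervals of Step I. This gives
\[
\limsup_n\max_{[-m,0]}\rho^{-2}|u_n-u|^2\le\frac{8m\nb f^2}{\nu N}\,\max_{[-m,0]}\rho^{-2}\,\exp\Big(\frac2\nu\int_{-m}^0\|u\|^2\dd t\Big).
\]
Since $N$ is arbitrary, $u_n\to u$ in $C([-m,0];H)$. Lemma \ref{Lrev} yields $g_n\sto g$.
\end{proof}

\subsection{Identification of the limiting force}

\begin{definition}
We say that the noise \emph{can contract $\cA_\infty$} if there are constants $K\ge0$, $C_0>0$ and $\kappa<\mu$ with the following property. For each $T\ge1$ there is an event $E_T$ of positive probability such that
\begin{equation}\label{con}
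|\log\rho(t)+Kt|\le\frac1T,\qquad|u(t)|\le C_0,\qquad\frac2\nu\int_{-T}^t\|u\|^2\dd s\le C_0+\kappa(t+T)
\end{equation}
for all $\omega\in E_T$, $u\in\cK(f_\infty,\omega)$ and $t\in[-T,0]$.
\end{definition}

\begin{proposition}\label{Pid}
If the noise can contract $\cA_\infty$, then {\rm(c)} implies {\rm(W)}.
\end{proposition}

\begin{proof}
On $E_T$ we have $\rho(t)/\rho(-T)\le e^2$ for $t\in[-T,0]$. Apply \eqref{D} to two elements of $\cK(f_\infty,\omega)$. By \eqref{con} and \eqref{sec},
\begin{equation}\label{diam}
\operatorname{diam}\cA_\infty(\theta_t\omega)\le\varepsilon_T:=2C_0\,e^{2+C_0/2}\,e^{-(\mu-\kappa)(T-1)/2}\qquad(\omega\in E_T,\ -1\le t\le0).
\end{equation}

Let $\tau_n\to-\infty$ and $f^{\tau_n}\wto g$. We must show that $g=f_\infty$ on $(-1,0)$. By (c) and the invariance of $\PP$, there are a subsequence and an event $\Omega'$ of full measure on which
\[
\dist_H\big(\cA(\tau_n+t,\theta_t\omega),\cA_\infty(\theta_t\omega)\big)\to0\qquad\text{for all rational }t\in[-1,0].
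\]
Fix $T$ and $\omega\in E_T\cap\Omega'$. Choose $u_n\in\cK(f^{\tau_n},\omega)$, and let $\tilde u\in\cK(g,\omega)$ be a limit given by Proposition \ref{Pconv}(1). Since $\cA_\infty(\theta_t\omega)$ is compact, it contains $\tilde u(t)$ for all rational $t\in[-1,0]$. Take any $u\in\cK(f_\infty,\omega)$. By \eqref{diam} and continuity, $|\tilde u-u|\le\varepsilon_T$ on $[-1,0]$. Put $w=\rho^{-1}(\tilde u-u)$ and test \eqref{w} with $\phi\in\cV$. For $t\in[-1,0]$,
\[
\int_t^0\rho^{-1}\langle g-f_\infty,\phi\rangle\dd s=(w(0)-w(t),\phi)-\int_t^0\big[\nu(w,\Delta\phi)+b(w,\phi,\tilde u)+b(u,\phi,w)\big]\dd s .
\]
Since $\nabla\phi$ is bounded, the right side is at most $C_\phi\varepsilon_T$ in modulus, with $C_\phi$ independent of $T$ and $\omega$. The force $g$ is deterministic. Letting $T\to\infty$ and using the first bound in \eqref{con}, we get $\int_t^0e^{Ks}\langle g-f_\infty,\phi\rangle\dd s=0$ for all $t$ and $\phi$. Hence $g=f_\infty$ on $(-1,0)$.
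\end{proof}

We record a fact which will help to verify \eqref{con}. Lemma \ref{Labs} with $M=\|f_\infty\|_*$ bounds $\|\cA_\infty(\omega)\|_H$ by $|\zeta(0)|+R(0,\omega)^{1/2}$. This is a finite function of $\omega|_{(-\infty,0]}$, so it is at most some constant $R_0$ with positive probability. Shifting by $\theta_{-T}$, we find an event $E_T'$ such that
\begin{equation}\label{past}
\begin{gathered}
\PP(E_T')>0,\qquad E_T'\text{ is independent of the increments of $W$ on }[-T,0],\\
|u(-T)|\le R_0\quad\text{for all }\omega\in E_T'\text{ and }u\in\cK(f_\infty,\omega).
\end{gathered}
\end{equation}

\subsection{A two-sided estimate}

\begin{proposition}\label{Ptwo}
Let $M=\|f_\infty\|_*+1$. Suppose that there is an integrable random variable $Y$ such that
\begin{equation}\label{Y}
\int_{-1}^0\|u\|^2\dd t\le Y(\omega)\qquad\text{whenever }u\in\cK(g,\omega),\ \nb g\le M .
\end{equation}
Then the conclusion of Theorem \ref{TH}{\rm(1)} holds with $\beta_0=\EE Y/\nu$.
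\end{proposition}

\begin{proof}
By Birkhoff's theorem, for almost every $\omega$ and all $u$ as in \eqref{Y},
\[
\frac2\nu\int_{-j}^0\|u\|^2\dd t\le\Lambda_j(\omega):=\frac2\nu\sum_{i=0}^{j-1}Y(\theta_{-i}\omega)=2\beta_0j+o(j).
\]
The assumption on $f$ gives $\nb{f^\tau-f_\infty}\le Ce^{\beta\tau}\le1$ for all sufficiently negative $\tau$. Let $(g,\tilde g)$ be either $(f^\tau,f_\infty)$ or $(f_\infty,f^\tau)$, and let $u\in\cK(g,\omega)$. Let $\tilde u_n$ be the solution with force $\tilde g$ and $\tilde u_n(-n)=u(-n)$. By \eqref{D},
\[
|\tilde u_n(0)-u(0)|^2\le\frac2\nu\nb{f^\tau-f_\infty}^2\sum_{j\ge1}e^{\Lambda_j(\omega)}\max_{[-j,1-j]}\rho^{-2}\cdot\frac{\nb{f^{\tau+1-j}-f_\infty}^2}{\nb{f^\tau-f_\infty}^2},
\]
where the right side is read as zero if $\nb{f^\tau-f_\infty}=0$. Since $\nb{f^{\tau+1-j}-f_\infty}\le Ce^{\beta(\tau+1-j)}$, it is at most
\[
Ce^{2\beta\tau}\sum_{j\ge1}e^{\Lambda_j(\omega)-2\beta j}\max_{[-j,1-j]}\rho^{-2}=:C(\omega)e^{2\beta\tau}.
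\]
The series converges because $\beta>\beta_0$, and $C(\omega)$ does not depend on $n$, $\tau$ or $u$. The sequence $(\tilde u_n)$ is admissible. By Proposition \ref{Pconv}, there is $\tilde u\in\cK(\tilde g,\omega)$ with $|\tilde u(0)-u(0)|^2\le C(\omega)e^{2\beta\tau}$. The two choices of $(g,\tilde g)$ bound the two semi-distances.
\end{proof}

\subsection{Proof of Theorem \ref{TV}}
On a Poincar\'e domain uniformly of class $C^3$ one has $\|w\|_{H^2}\le C|Aw|$ for $w\in D(A)$ \cite[Lemma 1]{Heywood}. With the Gagliardo--Nirenberg inequality, this gives
\begin{equation}\label{bH}
|B(u,w)|^2\le C|u|\,\|u\|\,\|w\|\,|Aw| .
\end{equation}
Almost surely $\zeta\in C(\R;V)\cap L^2_{\rm loc}(\R;D(A))$, since in the additive case $A^{1/2}W$ is a Wiener process in $H$. Fix such a path.

Let $\tau_n\le\tau$, $g_n=f^{\tau_n}$ and $u_n\in\cK(g_n,\omega)$. We may assume that $\tau_n\to\tau_*\in[-\infty,\tau]$. Put $g=f^{\tau_*}$ if $\tau_*$ is finite, and $g=f_\infty$ otherwise. Both assertions follow if a subsequence of $u_n(0)$ converges in $V$ to $u(0)$ for some $u\in\cK(g,\omega)$.

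The function $y$ is continuous in $V$ and tends to $y_\infty$ in $V$. So \eqref{yb} gives $A^{1/2}g_n\sto A^{1/2}g$, and in particular $g_n\sto g$. By Proposition \ref{Pconv} we may assume that $w_n=U_n-U\to0$ in $C([-2,0];H)$ for some $u\in\cK(g,\omega)$, and that $U_n$ is bounded in $\cE([-2,0])$. Choose $s_n\in(-2,-1)$ with $\|v_n(s_n)\|\le C$. Testing \eqref{P} with $Av_n$ and using \eqref{bH}, we get on $[s_n,0]$
\[
\ddt\|v_n\|^2+\frac\nu2|Av_n|^2\le C\|U_n\|^2\big(1+\|v_n\|^2\big)+C\big(|A\zeta|^2+|g_n|^2\big).
\]
As usual, this computation is made on the approximations defined by the spectral projections of $A$, and the resulting bound passes to $v_n$ by uniqueness. By Gronwall's inequality, $U_n$ is bounded in $L^\infty(-1,0;V)\cap L^2(-1,0;D(A))$, and so $U$ lies in this space too. Since $\|w_n\|^2\le|w_n|\,|Aw_n|$, we have $w_n\to0$ in $L^2(-1,0;V)$. By \eqref{bH},
\[
|B(U_n)-B(U)|^2\le C|w_n|\,|AU_n|+C\|w_n\|\,|Aw_n|\to0\quad\text{in }L^1(-1,0).
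\]
Now apply $A^{1/2}$ to \eqref{Duh} for the pair $u_n,u$, with $a=-1$ and $t=0$. The first term on the right tends to zero because $A^{1/2}e^{-\nu A}$ is bounded. The second does so by Lemma \ref{Lmult}, and the third by \eqref{St}. Hence $\|w_n(0)\|\to0$.\qed

\section{Criteria for asymptotically autonomous robustness: additive noise}\label{S4}

\subsection{Contraction and mean dissipation}
We use two facts on Gaussian measures \cite{Bog}. First, a centered Gaussian measure on a separable Banach space gives positive mass to every ball about the origin. Second, let $\xi(0)=0$ and $\xi'=Q^{1/2}\psi$ with $\psi\in L^2(\R;H)$. By the Cameron--Martin theorem, the law of $W+\xi$ then has a positive density $\mathcal D$ with respect to $\PP$, and
\begin{equation}\label{CM}
\EE(\mathcal D-1)^2\le\exp\big(\|\psi\|^2_{L^2(\R;H)}\big)-1 .
\end{equation}

\begin{lemma}\label{LconA}
Under Hypothesis \ref{HQ}, additive noise can contract $\cA_\infty$.
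\end{lemma}

\begin{proof}
Put $K=0$ and $N=\|f_\infty+k\|_*$. The function
\[
Z=\zeta-e^{-\nu(\cdot+T)A}\zeta(-T)+\cS_{-T}(\alpha\zeta-k)\in\cE([-T,0])
\]
is the unique solution of $\mathrm{d}Z+\nu AZ\dd t=\mathrm{d}W-k\dd t$ with $Z(-T)=0$. It therefore depends only on the increments of $W$ on $[-T,0]$. Let $E_T''$ be the event that $\max_{[-T,0]}|Z|\le1$ and $\int_{-T}^0\|Z\|^2\dd t\le1$. It has positive probability, by the first fact above when $k=0$, and then by the second fact in general. By \eqref{past}, $E_T=E_T'\cap E_T''$ has positive probability.

Let $\omega\in E_T$ and $u\in\cK(f_\infty,\omega)$. By \eqref{int}, $X=u-Z$ solves $X'+\nu AX+B(X+Z)=f_\infty+k$, and $|X(-T)|\le R_0$. The computation which gave \eqref{E} yields
\[
\ddt|X|^2+\nu\|X\|^2\le\frac2\nu\|Z\|^2|X|^2+\frac4\nu N^2+\frac4\nu\|Z\|^2 .
\]
By Gronwall's inequality, $|X|^2\le e^{2/\nu}\big(R_0^2+\frac{4N^2}{\nu\mu}+\frac4\nu\big)$ on $[-T,0]$. Integration then gives $\int_{-T}^t\|X\|^2\dd s\le C+4\nu^{-2}N^2(t+T)$, with $C$ independent of $T$. Since $\|u\|^2\le2\|X\|^2+2\|Z\|^2$, we obtain \eqref{con} with $\kappa=16\nu^{-3}N^2<\nu\lambda$.
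\end{proof}

\begin{lemma}\label{LYA}
For additive noise, \eqref{Y} holds with an integrable $Y$.
\end{lemma}

\begin{proof}
By \eqref{E}, Lemma \ref{Labs} and the definition of $R$,
\[
\nu\int_{-1}^0\|v\|^2\dd t\le e^{\int_{-1}^0\ell\dd t}\big(R(-1,\omega)+\Gamma(0)\big)\le e^\mu R(0,\omega).
\]
So we may take $Y=2\nu^{-1}e^\mu R(0,\cdot)+2\int_{-1}^0\|\zeta\|^2\dd t$. It remains to show that $\EE R(0,\cdot)<\infty$.

The process $G=A^{1/2}\zeta$ is a centered Gaussian element of $L^2(-T,0;H)$. Take $\psi$ in this space and extend it by zero. Then
\[
\int(G,\psi)\dd t=\int(\Psi(s),\mathrm{d}W(s)),\qquad\Psi(s)=\int_0^\infty A^{1/2}e^{-tA_\alpha}\psi(s+t)\dd t .
\]
The operator $A^{1/2}e^{-tA_\alpha}$ has norm at most $(\nu t)^{-1/2}e^{-\alpha t}$. By It\^o's isometry and Young's convolution inequality, the eigenvalues $\gamma_i$ of the covariance of $G$ satisfy
\[
\gamma_i\le\frac{\pi\|Q\|_{\mathcal L(H)}}{\nu\alpha}\le\frac\nu{16},
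\]
where we used \eqref{alpha}. Their sum is $\nu\bar\ell\,T/2$. Since $(1-x)^{-1/2}\le e^x$ on $[0,\frac12]$,
\[
\EE\exp\Big(2\int_{-T}^0\ell\dd t\Big)=\prod_i\Big(1-\frac{8\gamma_i}\nu\Big)^{-1/2}\le e^{4\bar\ell T}\le e^{\mu T/2}.
\]
The process $\Gamma$ is stationary, and it is square integrable because $\zeta(0)$ is Gaussian in $V$. The Cauchy--Schwarz inequality now gives $\EE R(0,\cdot)\le C\sum_je^{-\mu j+\mu(j+1)/4}<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}\label{proofA}
Existence, uniqueness and \eqref{btemp} are in Proposition \ref{Patt}. The rest has four steps.

\smallskip\noindent\textbf{Step I:} \emph{Backward compactness.}
Assume (C). Let $s_n\le\tau$ and $u_n\in\cK(f^{s_n},\omega)$. By Lemma \ref{Lcond}(1) and Proposition \ref{Pconv}(2), $u_n(0)$ has a convergent subsequence. So $\bigcup_{s\le\tau}\cA(s,\omega)$ is precompact. The converse follows from Proposition \ref{Pnec}.

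\smallskip\noindent\textbf{Step II:} \emph{Equivalence of {\rm(S)} and {\rm(a)}.}
Assume (S). Let $\tau_n\to-\infty$ and $u_n\in\cK(f^{\tau_n},\omega)$. By Lemma \ref{Lcond}(2) and Proposition \ref{Pconv}(2), a subsequence converges in $C([-T,0];H)$ to an element of $\cK(f_\infty,\omega)$. This proves (a).

Assume (a), and fix $\omega$, $T$ and $\tau_n\to-\infty$. There are $\tilde u_n\in\cK(f^{\tau_n},\omega)$ and $u_n\in\cK(f_\infty,\omega)$ with $\tilde u_n-u_n\to0$ in $C([-T,0];H)$. They are bounded in $\cE([-T,0])$ by Lemma \ref{Labs} and \eqref{E}. Lemma \ref{Lrev} gives $[f^{\tau_n}-f_\infty]_{-T}\to0$, and (S) follows from Lemma \ref{Lcond}(2).

\smallskip\noindent\textbf{Step III:} \emph{The implications $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(C)}$.}
The first two are immediate. Under (c), each sequence $s_n\to-\infty$ has a subsequence with $\dist_H(\cA(s_n,\omega),\cA_\infty(\omega))\to0$ almost surely. All these sets are compact, so $\bigcup_n\cA(s_n,\omega)$ is almost surely precompact. Proposition \ref{Pnec} gives (C).

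\smallskip\noindent\textbf{Step IV:} \emph{Proof of part {\rm(3)}.}
Assume (c). Then (C) holds by Step III. Condition (W) is either assumed, or follows from Lemma \ref{LconA} and Proposition \ref{Pid}. Lemma \ref{Lcond}(2) gives (S).\qed

\subsection{Proof of Theorem \ref{TH} for additive noise}
Part (1) follows from Proposition \ref{Ptwo} and Lemma \ref{LYA}. For part (2), let $\tau\le0$ and
\[
\xi_\tau(t)=\int_0^{\min(t,0)}\big(f^\tau(s)-f_\infty\big)\dd s .
\]
Since $\|\psi\|_{L^2(-\infty,\tau;H)}\to0$, we have $\xi_\tau\to0$ locally uniformly as $\tau\to-\infty$. By \eqref{CM}, the law of $\omega+\xi_\tau$ is equivalent to $\PP$ and tends to $\PP$ in total variation. In particular $\omega+\xi_\tau\in\Omega$ almost surely. For such $\omega$, \eqref{int} shows that $\cK(f^\tau,\omega)=\cK(f_\infty,\omega+\xi_\tau)$. Thus
\[
\cA(\tau,\omega)=\cA_\infty(\omega+\xi_\tau).
\]
Let $\varepsilon,\delta>0$. By Lusin's theorem there is a compact set $\mathcal C\subset\Omega$ with $\PP(\mathcal C)>1-\varepsilon$ on which $\cA_\infty$ is uniformly continuous for $d_{\rm Haus}$. For all sufficiently negative $\tau$, we therefore have $d_{\rm Haus}(\cA_\infty(\omega+\xi_\tau),\cA_\infty(\omega))<\delta$ whenever $\omega$ and $\omega+\xi_\tau$ both lie in $\mathcal C$. This event has probability at least $1-2\varepsilon-o(1)$.\qed

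\section{Criteria for asymptotically autonomous robustness: multiplicative noise}\label{S5}

\subsection{Contraction and mean dissipation}
Here $\zeta=0$ and $\rho=e^{\sigma\omega}$. With positive probability the noise imitates an arbitrarily strong friction. This is why no analogue of Hypothesis \ref{HQ} is needed.

\begin{lemma}\label{LconM}
For every $\sigma\ne0$ and $f_\infty\in V^*$, multiplicative noise can contract $\cA_\infty$.
\end{lemma}

\begin{proof}
Since $A^{-1/2}f_\infty\in H$, the spectral theorem gives $N_K:=|(K+\nu A)^{-1/2}f_\infty|\to0$ as $K\to\infty$. Fix $K$ with $\kappa:=2e^4\nu^{-2}N_K^2<\mu$. Let $E_T''$ be the event that $|\sigma\omega(t)+Kt|\le1/T$ on $[-T,0]$. It depends only on the increments on $[-T,0]$, and it has positive probability because Wiener measure has full support. By \eqref{past}, $E_T=E_T'\cap E_T''$ has positive probability.

Let $\omega\in E_T$ and $u\in\cK(f_\infty,\omega)$. Then $\varrho(t)=e^{Kt}\rho(t)$ lies in $[e^{-1},e]$ for $t\in[-T,0]$. By \eqref{P}, $X=u/\varrho$ solves
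\[
X'+KX+\nu AX+\varrho B(X)=\varrho^{-1}f_\infty .
\]
We have $2|\langle\varrho^{-1}f_\infty,X\rangle|\le e^2N_K^2+K|X|^2+\nu\|X\|^2$. Therefore
\[
\ddt|X|^2+\nu\|X\|^2\le e^2N_K^2,\qquad|X(-T)|\le eR_0 .
\]
It follows that $|X|^2\le e^2(R_0^2+N_K^2/\mu)$ and $\nu\int_{-T}^t\|X\|^2\dd s\le e^2R_0^2+e^2N_K^2(t+T)$. Since $u=\varrho X$, this gives \eqref{con}.
\end{proof}

\begin{lemma}\label{LYM}
If $\sigma^2<\mu$, then \eqref{Y} holds with an integrable $Y$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $m:=2(1-\varepsilon)\mu>2\sigma^2$. Testing \eqref{P} with $v$ gives
\[
\ddt|v|^2+m|v|^2+\varepsilon\nu\|v\|^2\le\frac1{\varepsilon\nu}\rho^{-2}\|g\|_*^2 .
\]
Multiply by $e^{mt}$ and integrate over $(-\infty,0]$. Since $|v|$ is subexponential,
\[
\int_{-1}^0\|u\|^2\dd t\le Y:=CM^2\sum_{j\ge0}e^{-mj}\max_{t\in[-1,0]}\ \max_{s\in[-j-1,-j]}e^{2\sigma(\omega(t)-\omega(s))} .
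\]
For $j\ge1$, split $\omega(t)-\omega(s)$ at the times $-1$ and $-j$ into three independent increments. The oscillation of $W$ on a unit interval has all exponential moments. So the $j$th maximum has mean at most $Ce^{2\sigma^2j}$, and this also holds for $j=0$. Since $m>2\sigma^2$, we get $\EE Y<\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{TM} and \ref{TH}}
Proposition \ref{Patt} and Steps I--III of Subsection \ref{proofA} use only Sections \ref{S2} and \ref{S3}, which cover both noises. If (c) holds, then (C) follows from Step III, and (W) from Lemma \ref{LconM} and Proposition \ref{Pid}. Lemma \ref{Lcond}(2) gives (S), which proves Theorem \ref{TM}. The multiplicative case of Theorem \ref{TH}(1) follows from Proposition \ref{Ptwo} and Lemma \ref{LYM}.\qed

\end{document}
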